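\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\ii}{\mathrm i}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Almost-circular limits with prescribed singular values]{Almost-circular limits for quaternion matrices with prescribed singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenvalues of $UA$, where $U$ is a Haar distributed quaternion unitary matrix of size $N$ and $A$ is deterministic. Byun and Charlier found two scaling limits for the almost-circular symplectic induced Ginibre ensemble, a Pfaffian one on the real axis and a determinantal one away from it. We give a necessary and sufficient condition on the singular values of $A$ for $UA$ to have these limits. It is derived from a theorem that applies to arbitrary singular values and to rings of any width, in the bulk and at the edges. Every limit in that theorem is built from an interval and from the law of a Gaussian variable plus a series of gamma variables. The proofs use no Pfaffian structure at finite $N$.
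\end{abstract}
\maketitle

\section{Introduction and main results}

Let $A=A_N$ be an invertible $N\times N$ quaternion matrix with singular values $s_1,\dots,s_N$, and let $U$ be Haar distributed in the compact symplectic group $\mathrm{Sp}(N)$. The complex eigenvalues of $UA$ form $N$ conjugate pairs. Keeping one member of each pair, chosen by a fair coin, gives a point process $\zeta=\{\zeta_j\}_{j=1}^N$. If $A^*A$ is replaced by a suitable Wishart matrix, then $\zeta$ is the symplectic induced Ginibre ensemble, whose density is proportional to
\begin{equation}\label{induced}
\D(\zeta)\prod_{j}|\zeta_j|^{2b_NN}e^{-a_NN|\zeta_j|^2},\qquad
\D(\zeta):=\prod_{j<k}|\zeta_j-\zeta_k|^2|\zeta_j-\bar\zeta_k|^2\prod_j|\zeta_j-\bar\zeta_j|^2 .
\end{equation}
Byun and Charlier \cite[Theorem 1.1]{BC} took $a_N=N/\rho^2$ and $b_N=a_N-1$, so that the points fill an annulus of width about $\rho^2/N$. They found a new Pfaffian limit near $\pm1$ and a determinantal limit elsewhere on the unit circle.

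The same Pfaffian limit was later obtained for the induced spherical ensemble by Byun and Forrester \cite{BF}. Truncations of symplectic matrices were treated in \cite{KL}. The Ginibre bulk and edge limits were proved on the real axis in \cite{ABK}, and both on and off the axis for products of induced Ginibre matrices in \cite{AAL}. All these models are Pfaffian at finite $N$. In the complex symmetry class, thin spectra are understood for radial potentials \cite{BS}, for almost Hermitian Coulomb gases \cite{Am}, and for finite rank deformations of unitary matrices \cite{FS}. The macroscopic spectrum of a matrix with prescribed singular values is the subject of the single ring theorem \cite{HL,GKZ}.

Our results are the following.
\begin{enumerate}[label=(\roman*)]
\item \textbf{(The universality class)} Theorem \ref{thm:iff} determines exactly which matrices $A$ lead to the limits of \cite{BC}.
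\item \textbf{(Arbitrary singular values)} Theorem \ref{thm:all} gives the limits with no boundedness, regularity or convergence assumption on the singular value distribution. All angles are covered, including those that approach the real axis slowly.
\item \textbf{(Isotropic ensembles)} Both theorems rest on Theorem \ref{thm:iso}, by which a law of large numbers for the moduli determines all local statistics. Its Corollary \ref{cor:radial} contains \cite[Theorem 1.1 (a), (b)]{BC}.
\end{enumerate}

\subsection{The limiting processes}
Let $I\ni0$ be an open interval, and let $\nu$ be a probability measure on $\R$ such that
\[
h(\xi):=\int e^{2\xi x}\,\nu(dx)<\infty,\qquad \xi\in I .
\]
Put $m_+=\sup\operatorname{supp}\nu$ if $I$ is unbounded above, and $m_+=+\infty$ otherwise. Define $m_-$ symmetrically, and let $\mathbb S=\{m_-<\re z<m_+\}$. For $z,w\in\mathbb S$ set $f_z(\xi)=e^{\xi z}/\sqrt{h(\xi)}$ and
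\[
K(z,w)=\frac1{4\pi}\int_If_z(\xi)f_{\bar w}(\xi)\,d\xi,\qquad
\kappa(z,w)=\frac1{16\pi}\iint_{I^2}\operatorname{sgn}(\xi-\xi')f_z(\xi)f_w(\xi')\,d\xi\,d\xi'.
\]
Write $z_j=x_j+\ii y_j$ and $(Z_1,\dots,Z_{2k})=(z_1,\bar z_1,\dots,z_k,\bar z_k)$. We denote by $\X^\C(\nu,I)$ and $\X^\R(\nu,I)$ the point processes on $\mathbb S$ whose correlation functions with respect to $\prod_j\nu(dx_j)\,dy_j$ are
\[
G^\C_k=\det\big[K(z_i,z_j)\big]_{i,j=1}^k,\qquad
G^\R_k=\Pf\big[\kappa(Z_a,Z_b)\big]_{a,b=1}^{2k}\prod_{j=1}^k(\bar z_j-z_j).
\]

The limits of \cite{BC} correspond to
\[
\nu_0(dx)=\tfrac2{\sqrt\pi}e^{-4x^2}dx,\qquad h(\xi)=e^{\xi^2/4},\qquad I_\rho=(-\sqrt2\rho,\sqrt2\rho).
\]
Indeed, in this case $f_z(4u)=\sqrt{\pi/2}\,e^{2z^2}\partial_u\frac12\operatorname{erfc}(\sqrt2(z-u))$. Integration by parts gives $\kappa=e^{z^2+w^2}\kappa^\R/(2\sqrt\pi)$, and direct integration gives $K=e^{z^2+\bar w^2}K^\C/(2\sqrt\pi)$. Here $\kappa^\R$ and $K^\C$ are the kernels of \cite[Theorem 1.1]{BC}, and the resulting correlation measures coincide with the ones found there.

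Given a radius $R_N$, a scale $\gamma_N\to0$ and an angle $\theta_N$, define
\[
\X_N=\{z:\ R_Ne^{\ii\theta_N+\gamma_Nz}\in\zeta,\ -\pi<\gamma_N\im z\le\pi\}.
\]
We say that $\zeta$ \emph{has the scaling limit $(\nu,I)$} at radius $R_N$ and scale $\gamma_N$ if, in law on $\mathbb S$,
\begin{equation}\label{limit}
\X_N\to\begin{cases}\X^\C(\nu,I)&\text{whenever }|\sin\theta_N|/\gamma_N\to\infty,\\ \X^\R(\nu,I)&\text{if }\theta_N\in\{0,\pi\}.\end{cases}
\end{equation}
Angles within $O(\gamma_N)$ of $0$ or $\pi$ reduce to the second case by a translation of $z$.

\subsection{Scaling limits}

\begin{thm}\label{thm:iff}
Fix $\rho>0$, and let $\gamma_N=\sqrt2\rho/N$ and $R_N=(s_1\cdots s_N)^{1/N}$.
\begin{itemize}
\item[(a)] \textbf{\textup{Universality.}} Suppose that
\begin{equation}\label{cond}
\max_i\Big|\log\frac{s_i}{R_N}\Big|\to0,\qquad \sum_{i=1}^N\Big(\log\frac{s_i}{R_N}\Big)^2\to\frac{\rho^2}2 .
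\end{equation}
Then $UA$ has the scaling limit $(\nu_0,I_\rho)$ at radius $R_N$ and scale $\gamma_N$. In both cases of \eqref{limit}, all correlation measures also converge vaguely.
\item[(b)] \textbf{\textup{Converse.}} Suppose that for some choice of radii, $\X_N\to\X^\C(\nu_0,I_\rho)$ in law for almost every fixed angle. Then \eqref{cond} holds.
\end{itemize}
\end{thm}

For example, half of the $s_i$ may equal $e^{\rho/\sqrt{2N}}$ and the other half $e^{-\rho/\sqrt{2N}}$. By conditioning, the convergence in law extends to any random $A$ that is independent of $U$ and satisfies \eqref{cond} in probability.

We turn to general singular values. For $\tau\in(0,N)$, let $t=t(\tau)>0$ solve $\sum_ip_i=\tau$, where $p_i=ts_i^2/(1+ts_i^2)$. Put
\[
R(\tau)^2=\frac{\tau}{t(N-\tau)},\quad V=\sum_ip_i(1-p_i),\quad V_0=\frac{\tau(N-\tau)}N,\quad \Delta=\frac1V-\frac1{V_0}.
\]
With $d_i=p_i-\tau/N$ we have $V_0-V=\sum d_i^2$, so $\Delta\ge0$. The quantity $R(\tau)$ is the radius outside which the formula of \cite{HL} predicts $\tau$ eigenvalues, and $\sqrt\Delta$ is the natural local scale at that radius.

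\begin{thm}\label{thm:all}
Let $A_N$ be arbitrary invertible matrices, let $\tau=\tau_N\in(0,N)$, and let $\gamma=\gamma_N\to0$. Put $\alpha_{i,N}=d_i/(2\gamma V_0)$. Assume that
\begin{enumerate}[label=\textup{(\roman*)}]
\item the endpoints of $(-2\gamma(N-\tau),\,2\gamma\tau)$ converge to those of an open interval $I\ni0$;
\item $\Delta(\tau)/\gamma^2\to\sigma^2\in[0,\infty)$;
\item $\sum_i\delta_{\alpha_{i,N}}\to\sum_i\delta_{\alpha_i}$ vaguely on $\R\setminus\{0\}$.
\end{enumerate}
Then $v:=\sigma^2/8-\frac12\sum\alpha_i^2\ge0$, and $UA$ has the scaling limit $(\nu,I)$ at radius $R(\tau)$ and scale $\gamma$, where
\begin{equation}\label{hform}
h(\xi)=e^{2v\xi^2}\prod_i\frac{e^{-2\alpha_i\xi}}{(1-\alpha_i\xi)^2}.
\end{equation}
That is, $\nu$ is the law of $\sqrt v\,\mathcal N+\frac12\sum\alpha_i(g_i-2)$, where $\mathcal N$ is standard normal, the $g_i$ are $\mathrm{Gamma}(2)$, and all these variables are independent.
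\end{thm}

\begin{remark}
We have $\sum_i\alpha_{i,N}^2\le\Delta/(4\gamma^2)$. So if $\Delta=O(\gamma^2)$ and $\gamma\min(\tau,N-\tau)$ is bounded below, then (i)--(iii) hold along subsequences, and the theorem lists all possible limits. Three cases deserve mention.
\begin{enumerate}
\item If $\gamma=\sqrt\Delta\to0$ and $\gamma V_0\to\infty$, the limit is $(\nu_0,\R)$, which is the Ginibre bulk. Nothing else is required of $A$. The pair consisting of $\nu_0$ and a half-line is the Ginibre edge.
\item If $\tau=N/2$, $\gamma=1/N$ and $\sum d_i^2$ is bounded, then $I=(-1,1)$ and $\alpha_{i,N}=\tanh\log(s_i/R(\tau))$. Thus each singular value that stays away from the others adds one gamma variable. The value $\alpha_i=-1$ corresponds to a truncation as in \cite{KL}.
\item The strip $\mathbb S$ is all of $\C$ if $I$ is bounded or $v>0$.
\end{enumerate}
We obtain no rates of convergence. In Theorem \ref{thm:all}, convergence of the correlation measures is proved only conditionally on the moduli, in the sense stated below.
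\end{remark}

\subsection{Isotropic ensembles}
Call a process of $N$ nonzero points \emph{isotropic} if, given the moduli, the arguments have density proportional to $\D(\zeta)$. We arrange the moduli in a random order $r_0,\dots,r_{N-1}$, giving each of the $N!$ arrangements a probability proportional to $\prod_lr_l^{4l}$. For an integer $c=c_N$, put
\[
x_l=\gamma^{-1}\log(r_l/R_N),\qquad \xi_l=2\gamma(l-c).
\]

\begin{thm}\label{thm:iso}
Let $\zeta$ be isotropic, let $\gamma\to0$, and suppose that $\xi_0$ and $\xi_N$ converge to the endpoints of $I$. Suppose that for all $\xi<\xi'$ in $I$ there are deterministic indices $j,j'$ with $\xi_j\to\xi$, $\xi_{j'}\to\xi'$ and
\begin{equation}\label{H}
4\gamma\sum_{j\le l<j'}x_l\longrightarrow\log h(\xi')-\log h(\xi)\qquad\text{in probability.}
\end{equation}
Then $\zeta$ has the scaling limit $(\nu,I)$. The correlation measures of $\X_N$ conditioned on the moduli converge vaguely, in probability, to those of the limit.
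\end{thm}

\begin{cor}\label{cor:radial}
Let $\zeta$ have law proportional to $\D(\zeta)\prod_j\mu_N(d\zeta_j)$, where $\mu_N$ is any rotation invariant measure for which this is normalisable. Let $\nu_N$ be the law of $x_c$. Suppose that $\gamma\to0$, that $\xi_0,\xi_N$ converge to the endpoints of a bounded interval $I$, and that $\int e^{2\xi x}d\nu_N\to h(\xi)$ on $I$. Then, in the two cases of \eqref{limit}, the correlation functions of $\X_N$ with respect to $\prod_j\nu_N(dx_j)dy_j$ converge locally uniformly to $G^\C_k$ and $G_k^\R$.
\end{cor}

For the ensemble of \cite{BC}, take $R_N=1$ and $c=\lfloor N/2\rfloor$. By Stirling's formula, the density and the Laplace transform of $\nu_N$ converge locally uniformly to those of $\nu_0$.

\subsection{Outline}
Section \ref{sec:exact} expresses the correlation measures of an isotropic ensemble through its ordered moduli. In Section \ref{sec:iso} we pass to the limit in this formula. An exchange argument supplies the bounds, and summation by parts handles the oscillations away from the real axis. For $UA$, condition \eqref{H} concerns principal minors of a randomly rotated matrix. It is verified in Section \ref{sec:minors}.

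\subsection{Notation}
For a Hermitian quaternion matrix, $\det$ is the product of its real eigenvalues (the Moore determinant), and $B_j$ is the top left $j\times j$ corner of $B$. We write $O_P(1)$ for a tight sequence. Constants $C$ do not depend on $N$.

\section{Ordered moduli and correlation measures}\label{sec:exact}

We use the Vandermonde identity $\D(\zeta)=\prod_j(\zeta_j-\bar\zeta_j)\det[u_b^{m}]$, where $u=(\zeta_1,\bar\zeta_1,\dots,\zeta_N,\bar\zeta_N)$ and $0\le m<2N$. For $\zeta=re^{\ii\vartheta}$ and $m<m'$,
\begin{equation}\label{pair}
\frac1{2\pi}\int_0^{2\pi}(\zeta-\bar\zeta)(\zeta^m\bar\zeta^{m'}-\zeta^{m'}\bar\zeta^m)\,d\vartheta=2r^{2m+2}\,\mathbf 1_{m'=m+1}.
\end{equation}
Expanding the determinant into $2\times2$ minors, we see that the average of $\D$ over all the arguments is $2^N\sum\prod_lr_l^{4l+2}$, the sum being over the arrangements of the moduli. This computation is classical \cite{Ri}. The comparison of the Schur and QR decompositions in the next lemma is also a known idea; see \cite{KK,Re}.

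\begin{lem}\label{lem:QR}
The eigenvalues of $UA$ are isotropic. Let $B=W^*A^*AW$ with $W$ Haar distributed. Then $(\prod_{l\ge N-j}r_l^2)_{j=1}^N$ has the same law as $(\det B_j)_{j=1}^N$.
\end{lem}
\begin{proof}
The matrix $M=UAW$ is conjugate to $WUA$, which has the law of $UA$. Its law is invariant under left and right multiplication by $\mathrm{Sp}(N)$.

Consider first any such bi-invariant $M$ with a density $f$. The Schur and QR decompositions write $M$ as $W'(\operatorname{diag}\zeta+T)W'^*$ and as $W'(\operatorname{diag}\varrho+T)$, with $T$ strictly upper triangular. Up to constants, their Jacobians are $\D(\zeta)$ and $\prod_j\varrho_j^{4(N-j)+3}$; see \cite{Gi} and \cite[Appendix A]{Ip}. Multiplication by a diagonal unitary matrix shows that $F=\int f(\operatorname{diag}\zeta+T)\,dT$ depends only on $(|\zeta_1|,\dots,|\zeta_N|)$. There is a Schur form for each labelling of the eigenvalues, so $\D F$ is proportional to the density of the randomly labelled eigenvalues. Hence $F$ is symmetric and $\zeta$ is isotropic.

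The ordered moduli therefore have density proportional to $F(r)\prod_lr_l^{4l+3}$, and so does $(\varrho_N,\dots,\varrho_1)$. Moreover $\varrho_1^2\cdots\varrho_j^2=\det(M^*M)_j$. In general, add to $M$ an independent Gaussian matrix whose variance tends to $0$. The eigenvalues, the $\varrho_j$, and the conditional laws of the arguments and of the order all vary continuously near invertible matrices, so the claims pass to the limit.
\end{proof}

From now on we rescale so that $R_N=1$. Fix $k$, let $n=N-k$, and assume $0\le c\le n$. Define
\[
q(l)=\prod_{l\le l'<c}r_{l'}^2\quad(0\le l\le c),\qquad q(l)=\prod_{c\le l'<l}r_{l'+k}^{-2}\quad(c\le l\le n).
\]
For $z\in\C^k$, let $\zeta_j=e^{\ii\theta+\gamma z_j}$ and $u=(\zeta_1,\bar\zeta_1,\dots,\zeta_k,\bar\zeta_k)$, and put
\begin{equation}\label{GN}
G_N(z)=\Big(\frac\gamma{4\pi}\Big)^k\prod_{j=1}^k\frac{\zeta_j-\bar\zeta_j}{|\zeta_j|^{4j-2}}\sum_{0\le l_1\le\dots\le l_{2k}\le n}\ \prod_{a=1}^{2k}q(l_a)\,\det\big[u_b^{2(l_a-c)+a-1}\big]_{a,b=1}^{2k}.
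\end{equation}

\begin{prop}\label{prop:exact}
Let $g$ be continuous with compact support in $\{|\gamma\im z|<\pi\}^k$. Conditionally on the moduli,
\begin{equation}\label{exact}
\E\sum_{\substack{z_1,\dots,z_k\in\X_N\\ \mathrm{distinct}}}g(z_1,\dots,z_k)=\E\int_{\R^k}(gG_N)(x_c+\ii y_1,\dots,x_{c+k-1}+\ii y_k)\,dy .
\end{equation}
Also, for $0\le l_1\le\dots\le l_k\le n$ and bounded $f$,
\begin{equation}\label{tilt}
\E\Big[f(x_c,\dots,x_{c+k-1})\prod_{j=1}^ke^{2\xi_{l_j}x_{c+j-1}}q(l_j)^2\Big]=\E f(x_{l_1},x_{l_2+1},\dots,x_{l_k+k-1}).
\end{equation}
\end{prop}
\begin{proof}
Mark $k$ points and average $\D$ over the arguments of the others. By \eqref{pair}, each unmarked point must receive two adjacent columns of the Vandermonde determinant. The marked points then receive the columns $2l_a+a-1$, where $l_a$ is the number of adjacent pairs that precede the $a$-th of these columns. Pair number $l$ starts at column $2l+\#\{a:l_a\le l\}$. Moving an adjacent pair produces no sign, so the average equals
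\[
2^n\prod_{j=1}^k(\zeta_j-\bar\zeta_j)\sum_{l_1\le\dots\le l_{2k}}\det[u_b^{2l_a+a-1}]\sum_{\varrho}\prod_{l=0}^{n-1}\varrho_l^{\,4l+2+2\#\{a:l_a\le l\}},
\]
where $\varrho$ runs over the arrangements of the unmarked moduli.

Insert the marked moduli into $\varrho$ at positions $c,\dots,c+k-1$, and call the result $r$. The last product is then $\prod_lr_l^{4l+2}\cdot\prod_aq(l_a)\cdot\prod_j|\zeta_j|^{-4(c+j-1)-2}$. Summing over $\varrho$ and the marked points amounts to summing over all arrangements $r$. Dividing by the full average of $\D$ and using $d\vartheta_j=\gamma\,dy_j$ gives \eqref{exact}.

For \eqref{tilt}, move the value at position $c+j-1$ to position $l_j+j-1$ for each $j$, keeping the order of the other values. This is a bijection on arrangements, and it multiplies the weight by the displayed product.
\end{proof}

\section{Proofs of Theorem \ref{thm:iso} and Corollary \ref{cor:radial}}\label{sec:iso}

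Every subsequence has a further subsequence along which, almost surely, \eqref{H} holds conditionally on the moduli for all rational $\xi<\xi'$ in $I$. It is therefore enough to prove convergence of the correlation measures when the moduli are deterministic. Indeed, Hadamard's inequality bounds $G_k^\C$ and $G_k^\R$ by $C^kk^{k/2}$ on compact sets. The method of moments then shows that the limiting processes exist, are unique, and are the limits in law.

We thus fix the sorted values $x_0^*\le\dots\le x_{N-1}^*$. An arrangement of them has probability proportional to $\exp(2\sum_l\xi_lx_l)$. We may assume that $\mathbb S\neq\emptyset$, and we write $\phi=\log h$.

\subsection{Estimates for the random order}
Each statement in the next lemma has a mirror image under $(l,x)\mapsto(N-1-l,-x)$.

\begin{lem}\label{lem:swap}
\begin{itemize}
\item[(a)] The variable $x_l$ is stochastically increasing in $l$.
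\item[(b)] Let $j<j'$, $\varepsilon=\xi_{j'}-\xi_j$, $t>0$ and $T=\gamma\sum_{l\ge j'}(x_j^*-t-x_l)_+$. Then $\E e^{\lambda T}\le e^{\lambda/(4t\varepsilon)}$ for $0<\lambda\le2\varepsilon/\gamma$. In particular $\E T\le1/(4t\varepsilon)$.
\item[(c)] If $l\ge j+2$, then $\E(x_j^*-1-x_l)_+\le C(\xi_l-\xi_j)^{-2}$.
\end{itemize}
\end{lem}
\begin{proof}
Exchanging the values at positions $l'<l$ multiplies the weight by $e^{2(\xi_l-\xi_{l'})(x_{l'}-x_l)}$. Hence $\PP(x_{l'}>u\ge x_l)\le\PP(x_l>u\ge x_{l'})$, which is (a).

For (b), let $S=\{l\ge j':x_l<x_j^*-t\}$. At most $j$ values are smaller than $x_j^*$, so at least $|S|$ positions below $j$ carry values $\ge x_j^*$. Let $S'$ consist of the first $|S|$ such positions. Exchange the values in $S$ and $S'$, matching the positions in increasing order. The logarithm of the weight increases by at least
\[
2t\sum_{l\in S\cup S'}|\xi_l-\xi_j|+2\varepsilon T/\gamma .
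\]
For a given set $S\cup S'$, this operation is injective. Summing over that set gives
\[
\E e^{2\varepsilon T/\gamma}\le\prod_{l\ne j}\big(1+e^{-4t\gamma|l-j|}\big)\le e^{1/(2t\gamma)},
\]
and Jensen's inequality proves (b). For (c), take $t=1$ and $j'$ midway between $j$ and $l$. By (a), each term of $T$ with index in $[j',l]$ has expectation at least that of the term with index $l$.
\end{proof}

Let $F_z(l)=q(l)e^{\xi_lz}$. For a function $F$ on $\{0,\dots,n\}$, put
\[
\|F\|=\sup|F|+\sum_l|F(l+1)-F(l)|+\gamma\sum_l|F(l)| .
\]

\begin{lem}\label{lem:order}
\begin{itemize}
\item[(a)] $\E|x_l|$ is bounded when $\xi_l$ stays in a compact subset of $I$. If $\xi_l\to\xi\in I$, then $q(l)\to h(\xi)^{-1/2}$ in probability.
\item[(b)] For each compact subset of $\mathbb S$ there are $\eta>0$ and random variables $T=T_N$, with $\limsup_N\E e^{\lambda T}<\infty$ for every $\lambda$, such that for $z$ in this subset
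\[
|F_z(l)|\le e^{2T-\eta|\xi_l|},\qquad\|F_z\|\le Ce^{2T}.
\]
\item[(c)] The vector $(x_c,\dots,x_{c+k-1})$ converges in law to $\nu^{\otimes k}$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Let $\xi<\xi'<\xi''$ be rational points of $I$, let $\xi_j\to\xi$, and let $j',j''$ be the indices given by \eqref{H} for $(\xi',\xi'')$. With $T$ as in Lemma \ref{lem:swap}(b),
\[
\gamma\sum_{j'\le l<j''}x_l\ge\gamma(j''-j')(x_j^*-t)-T .
\]
Since $T\le1/(2t\varepsilon)$ with probability at least $1/2$, we get
\begin{equation}\label{quant}
\limsup x_j^*\le\frac{\phi(\xi'')-\phi(\xi')}{2(\xi''-\xi')}+t+\frac1{t(\xi'-\xi)(\xi''-\xi')}.
\end{equation}
By this and its mirror image, $x_j^*$ is bounded for $\xi_j$ in compact subsets of $I$. Lemma \ref{lem:swap}(c) and its mirror image then bound $\E|x_l|$. Consequently \eqref{H} holds for all $\xi<\xi'$ and all choices of indices, and omitting $k$ terms does not affect it. This gives the limit of $q$.

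(b) Choose $m_-<u_-<u_+<m_+$ such that $\re z\in(u_-+\eta,u_+-\eta)$ on the compact set, and put
\[
T=\gamma\sum_{l\ge c}(u_+-x_l)_++\gamma\sum_{l<c}(x_l-u_-)_+ .
\]
For $l\ge c$,
\[
F_z(l)=e^{\xi_l(z-u_+)}\exp\Big(2\gamma\sum_{c\le l'<l}(u_+-x_{l'+k})\Big).
\]
The second factor is the product of an increasing function bounded by $e^{2T}$ and a decreasing positive function bounded by $1$. The case $l\le c$ is symmetric, and the bounds on $F_z$ follow.

By symmetry, it remains to bound the exponential moments of the first sum in $T$. Suppose that $I$ is unbounded above. The mirror image of \eqref{quant}, applied at the points $L,2L,3L$ with $t=1/L$, gives
\[
\liminf x_j^*\ge\frac{\phi(2L)-\phi(L)}{2L}-\frac2L\qquad\text{if }\xi_j\to3L .
\]
The right side tends to $m_+$ as $L\to\infty$. So there are $t>0$ and $j_2$, with $\xi_{j_2}$ positive and bounded, such that $x_{j_2}^*\ge u_++t$ for large $N$. Put $j_3=j_2+\lfloor1/\gamma\rfloor$. If $I$ is bounded above, put $j_3=N$ instead. Let $\xi_{j_1}$ tend to a negative point of $I$. The first sum in $T$ is at most
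\[
\gamma(j_3-c)(u_+-x_{j_1}^*+1)_++\gamma\sum_{l\ge c}(x_{j_1}^*-1-x_l)_++\gamma\sum_{l\ge j_3}(x_{j_2}^*-t-x_l)_+ ,
\]
the last sum being empty if $j_3=N$. The first term is bounded, and Lemma \ref{lem:swap}(b) applies to the other two.

(c) The vector is tight by (a). Let $\mu$ be a limit point of its law. Use \eqref{tilt} with $\xi_{l_j}\to\lambda_j$, where $\lambda_1<\dots<\lambda_k$ lie in $I$, and with $f$ continuous and compactly supported. By (a) and (b), the left side tends to $\int f\,e^{2\sum\lambda_jx_j}d\mu/\prod_jh(\lambda_j)$. Now let $f\uparrow1$. By tightness, the right side of \eqref{tilt} tends to $1$ uniformly in $N$. Thus $\mu$ and $\nu^{\otimes k}$ have the same Laplace transform on an open set, and so they are equal.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iso}}
We need one deterministic estimate.

\begin{lem}\label{lem:abel}
Let $|\omega_a|=1$ and $|\omega_a-1|\ge\delta$ for $a=1,\dots,2k$. Then
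\[
\sum_{l_1\le\dots\le l_{2k}}\prod_{a=1}^{2k}F_a(l_a)\omega_a^{l_a}
=\sum_{l_1\le\dots\le l_k}\prod_{j=1}^k\frac{\omega_{2j-1}}{\omega_{2j-1}-1}(F_{2j-1}F_{2j})(l_j)\,(\omega_{2j-1}\omega_{2j})^{l_j}+\mathcal E,
\]
where all indices lie in $\{0,\dots,n\}$ and $|\mathcal E|\le C_k\delta^{-k-1}\gamma^{1-k}\prod_a\|F_a\|$.
\end{lem}
\begin{proof}
Summation by parts gives
\[
(\omega-1)\sum_{l=m}^{m'}F(l)\omega^l=F(m')\omega^{m'+1}-F(m)\omega^m-H(m')+H(m),
\]
where $H(m)=\sum_{l<m}(F(l+1)-F(l))\omega^{l+1}$. The supremum and the variation of $H$ are at most $\|F\|$. Fix the even variables, and apply this identity to each $l_{2j-1}\in[l_{2j-2},l_{2j}]$, with $l_0=0$. We obtain $4^k$ terms, each with a prefactor of modulus at most $\delta^{-k}$. Choosing the first summand for every $j$ gives the main term.

In any other term, let $j$ be the largest index for which the first summand is not chosen. The variable $l_{2j}$ then appears only through $F_{2j}(l_{2j})\omega_{2j}^{l_{2j}}$, possibly multiplied by $H(l_{2j})$. Summing it by parts costs a factor $C/\delta$. Each of the other $k-1$ even variables is summed in absolute value, at a cost $1/\gamma$.
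\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Regard $F_z$ as a step function of $\xi$ with steps of length $2\gamma$, extended by zero, and extend $f_z$ by zero outside $I$. By Lemma \ref{lem:order} and dominated convergence, $F_z\to f_z$ in $L^1(\R)$ and in $L^2(\R)$, uniformly for $z$ in compact subsets of $\mathbb S$. This convergence holds in probability and in all moments. We claim that, for $z$ in compact subsets of $\mathbb S^k$,
\begin{equation}\label{Glim}
|G_N(z)|\le Ce^{4kT},\qquad \E\sup_z|G_N(z)-G_k(z)|\to0,
\end{equation}
where $G_k$ is $G_k^\R$ or $G_k^\C$ according to the case. Together with \eqref{exact} and Lemma \ref{lem:order}(c), this proves the theorem.

\emph{On the real line.} By the symmetry $\zeta\mapsto-\zeta$ we may take $\theta=0$. Then $u_b=e^{\gamma Z_b}$ and $\zeta_j-\bar\zeta_j=\gamma(z_j-\bar z_j)+O(\gamma^2)$, so that
\[
G_N=\prod_j\frac{z_j-\bar z_j}{4\pi}\cdot\gamma^{2k}\sum_{l_1\le\dots\le l_{2k}}\det[F_{Z_b}(l_a)]+O(\gamma e^{4kT}).
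\]
The normalised sum tends to $4^{-k}\int_{\xi_1<\dots<\xi_{2k}}\det[f_{Z_b}(\xi_a)]\,d\xi$. By de Bruijn's formula \cite{dB}, the integral equals
\[
\Pf\Big[\iint\operatorname{sgn}(\xi'-\xi)f_{Z_a}(\xi)f_{Z_b}(\xi')\,d\xi\,d\xi'\Big]=(-16\pi)^k\Pf[\kappa(Z_a,Z_b)] .
\]
This gives \eqref{Glim} with $G_k^\R$.

\emph{Away from the real line.} Let $\delta=2|\sin\theta|$, so that $\gamma/\delta\to0$. Write $u_b=\eta_be^{\gamma Z_b}$, where $\eta_b=e^{\ii\theta}$ for odd $b$ and $\eta_b=e^{-\ii\theta}$ for even $b$. Expand the determinant in \eqref{GN} over permutations. To each term apply Lemma \ref{lem:abel}, with the functions $F_{Z_b}$ and the frequencies $\eta_b^2$.

The prefactor in \eqref{GN} is $(2\ii\gamma\sin\theta/4\pi)^k(1+O(\gamma/\delta))$, and the main terms of the lemma are $O((\gamma\delta)^{-k}e^{4kT})$. Up to a total error $O(e^{4kT}\gamma/\delta)$, we may therefore keep only the main terms and replace $u_b^{a-1}$ by $\eta_b^{a-1}$. If the permutation sends $(2j-1,2j)$ to $(b,b')$, the $j$-th factor becomes
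\[
\eta_b^{2j-2}\eta_{b'}^{2j-1}\frac{\eta_b^2}{\eta_b^2-1}\,(\eta_b\eta_{b'})^{2(l_j-c)}F_{Z_b}(l_j)F_{Z_{b'}}(l_j).
\]
If $b$ and $b'$ have the same parity, this factor is symmetric in $b,b'$, so such permutations cancel in pairs. Otherwise it equals $F_{Z_b}F_{Z_{b'}}/(\eta_b-\bar\eta_b)$, and the two orders of $b,b'$ contribute equally once the sign of the permutation is included. By the Cauchy--Binet formula,
\begin{align*}
G_N+O(e^{4kT}\gamma/\delta)&=\Big(\frac\gamma{2\pi}\Big)^k\sum_{l_1\le\dots\le l_k}\det[F_{z_i}(l_j)]\det[F_{\bar z_i}(l_j)]\\
&=\det\Big[\frac\gamma{2\pi}\sum_lF_{z_i}(l)F_{\bar z_j}(l)\Big].
\end{align*}
The entries converge to $K(z_i,z_j)$, which gives \eqref{Glim} with $G^\C_k$.
\end{proof}

\begin{remark}\label{rem:UI}
Now let the moduli be random again. If $I$ is bounded, then $T\le C+T_0$, where $T_0=\gamma\sum_{l\ge c}(-x_l)_++\gamma\sum_{l<c}(x_l)_+$. Suppose that $\limsup_N\E e^{\lambda T_0}<\infty$ for every $\lambda$, without conditioning. The first bound in \eqref{Glim} then gives uniform integrability. Hence the second holds without conditioning, and the unconditional correlation measures converge.
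\end{remark}

\subsection{Proof of Corollary \ref{cor:radial}}
Let $h_N(\xi)=\int e^{2\xi x}d\nu_N$. The $x_l$ are independent, with laws $e^{2\xi_lx}\nu_N(dx)/h_N(\xi_l)$. Their means are $\frac12(\log h_N)'(\xi_l)$, and their variances are bounded for $\xi_l$ in compact subsets of $I$. Chebyshev's inequality gives \eqref{H}. For small fixed $\eta>0$, independence, Lemma \ref{lem:swap}(a) and Jensen's inequality give
\[
\E e^{\lambda T_0}\le(\E e^{\eta|x_c|})^{\lambda\gamma N/\eta}=O(1).
\]
Finally, $G_N$ is independent of $x_c,\dots,x_{c+k-1}$. By \eqref{exact}, the correlation function is therefore
\[
\E G_N(z)\prod_j\frac{e^{2\xi_{c+j-1}\re z_j}}{h_N(\xi_{c+j-1})}.
\]
The product tends to $1$, and Remark \ref{rem:UI} completes the proof. \qed

\section{Proofs of Theorems \ref{thm:iff} and \ref{thm:all}}\label{sec:minors}

\subsection{Principal minors}
Let $B$ be a positive definite matrix of size $n$ with eigenvalues $\lambda_i$, and let $e_j$ be their elementary symmetric polynomials. For $1\le j<n$ put
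\begin{gather*}
E_j=e_j\Big/\binom nj,\qquad \ell_j=\log\frac{E_{j+1}}{E_j},\qquad D_j=\ell_{j-1}-\ell_j,\\
\epsilon_j=1-\frac{e_{j-1}e_{j+1}}{e_j^2},\qquad M_j=\frac{(j+1)(n-j+1)}{n+1}.
\end{gather*}
We use the same definitions of $E_0$, $E_n$ and $\ell_0$. Newton's inequalities state that $D_j\ge0$. Since $1-\epsilon_j=e^{-D_j}(1-1/M_j)$, we have
\begin{equation}\label{eps}
1/M_j\le\epsilon_j\le D_j+1/M_j .
\end{equation}
Below, $S$ is a random $j$-subset of $\{1,\dots,n\}$ chosen with probability $\lambda^S/e_j$, where $\lambda^S=\prod_{i\in S}\lambda_i$. In the next two lemmas, $B$ has a fixed spectrum and Haar distributed eigenvectors.

\begin{lem}\label{lem:second}
We have $\E\det B_j=E_j$ and $\E(\det B_j)^2\le E_j^2\sqrt{(1+M_jD_j)(1+\epsilon_j)}$.
\end{lem}
\begin{proof}
Let $X$ be an $n\times j$ quaternion Gaussian matrix with $|X_{ab}|^2\sim\mathrm{Gamma}(2)$, and let $\Lambda=\operatorname{diag}(\lambda_i)$. By the polar decomposition, $\det(X^*\Lambda X)$ has the law of the product of independent copies of $\det B_j$ and $\det(X^*X)$. The Moore determinant is affine along rank one perturbations, so
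\[
\det(X^*\Lambda X)=\sum_{|S|=j}\lambda^S\det(X_S^*X_S),
\]
where $X_S$ consists of the rows indexed by $S$.

By Gram--Schmidt, $\det(X^*X)$ is a product of independent $\mathrm{Gamma}(2d)$ variables with $n-j<d\le n$. The same holds for $\det(X_S^*X_S)$ with $1\le d\le j$. This gives the mean. If $|S\setminus S'|=m$, process the common rows first. The factors with $d>m$ are then shared, and the others are independent. Hence, for independent random subsets $S$ and $S'$,
\[
\frac{\E(\det B_j)^2}{E_j^2}=\E\,\frac{\prod_{d=m+1}^j(1+\frac1{2d})}{\prod_{d=n-j+1}^n(1+\frac1{2d})}\le\E\sqrt{\frac{M_j}{m+1}\Big(1+\frac1{m+1}\Big)}.
\]
Here we used $(1+\frac1{2d})^2=(1+\frac1d)(1+\frac1{4d(d+1)})$.

A monomial with $2m$ variables of degree one has coefficient $\binom{2m}m$ in $e_j^2$ and $\frac m{m+1}\binom{2m}m$ in $e_{j-1}e_{j+1}$. Thus $\E\frac1{m+1}=\epsilon_j$. The Cauchy--Schwarz inequality and \eqref{eps} finish the proof.
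\end{proof}

Lemma \ref{lem:second} is effective when $M_jD_j$ is small. In the bulk of a wide ring, we first reduce the dimension by means of the following lemma.

\begin{lem}\label{lem:corner}
Let $B$ have size $N$, and let $j\ge1$, $d\ge4$ and $j+d\le N$. Then, with an absolute constant $C$,
\[
\E|\ell_j(B_{j+d})-\ell_j(B)|\le Cd^{-1/2}\big(D_j(B)+1/j+1/d\big)^{1/2}.
\]
\end{lem}
\begin{proof}
Let $n>j+d$ and condition on the spectra of $B_N,\dots,B_n$. The matrix $B_n$ still has Haar distributed eigenvectors. Let $\lambda_i$, $e_j$ and $\epsilon_j$ refer to $B_n$, and let $e_j^{(i)}$ be $e_j$ with $\lambda_i$ omitted. Put
\[
\pi_i^j=\PP(i\in S)=\lambda_ie_{j-1}^{(i)}/e_j=1-e_j^{(i)}/e_j,\qquad a_i^j=(1-\pi_i^j)/(n-j).
\]
Then $a^j$ is a probability vector. The identity $\det(1+tB_{n-1})=\det(1+tB_n)[(1+tB_n)^{-1}]_{nn}$ gives $E_j(B_{n-1})/E_j(B_n)=n\sum_iw_ia_i^j$, where $w$ is $\mathrm{Dirichlet}(2,\dots,2)$. Therefore
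\begin{equation}\label{step}
\ell_i(B_{n-1})-\ell_i(B_n)=\log\frac{\langle g,a^{i+1}\rangle}{\langle g,a^i\rangle},\qquad i\in\{j-1,j\},
\end{equation}
where the coordinates of $2g$ are independent $\mathrm{Gamma}(2)$ variables.

We first bound $a^{j\pm1}-a^j$ in the Euclidean norm. By Newton's inequalities for $e^{(i)}$, the probability $\pi_i^j$ increases with $j$. Direct substitution gives
\[
\frac{\pi_i^j}{\pi_i^{j+1}}\cdot\frac{1-\pi_i^j}{1-\pi_i^{j-1}}=1-\epsilon_j .
\]
Both factors are at most $1$, so both are at least $1-\epsilon_j$. The probability vectors $\pi^{j+1}-\pi^j$ and $\pi^j-\pi^{j-1}$ thus have entries at most $\epsilon_j$, and hence norms at most $\sqrt{\epsilon_j}$. Also $|a^j|^2\le1/(n-j)\le2\epsilon_j$ by \eqref{eps}. Since $(n-j\mp1)(a^{j\pm1}-a^j)=\pm a^j-(\pi^{j\pm1}-\pi^j)$, we obtain
\[
|a^{j\pm1}-a^j|\le C\sqrt{\epsilon_j}/(n-j).
\]

Let $b=a^{i+1}-a^i$ and $a_u=a^i+ub$. The right side of \eqref{step} equals $\int_0^1\langle g-\mathbf 1,b\rangle/\langle g,a_u\rangle\,du$. The numerator is centred and has $L^4$ norm at most $C|b|$. Similarly $\|\langle g,a_u\rangle-1\|_4\le C(n-j)^{-1/2}$. The entries of $a_u$ are at most $1/4$, so the arithmetic-geometric mean inequality and Jensen's inequality give $\E\langle g,a_u\rangle^{-4}\le(\E g_1^{-1})^4=16$. It follows that \eqref{step} has conditional second moment at most $C\epsilon_j(n-j)^{-2}$. Its conditional mean has modulus at most $C\sqrt{\epsilon_j}\,(n-j)^{-3/2}$.

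Let $\bar\epsilon=\max_{j+d\le n\le N}\E\epsilon_j(B_n)\le1$. Summing the martingale and drift parts separately, we get
\[
\E|\ell_i(B_n)-\ell_i(B)|\le C\sqrt{\bar\epsilon/d},\qquad j+d\le n\le N,\quad i\in\{j-1,j\}.
\]
By \eqref{eps}, $\bar\epsilon\le D_j(B)+1/j+1/d+C\sqrt{\bar\epsilon/d}$. Hence $\bar\epsilon\le C(D_j(B)+1/j+1/d)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
Let $\lambda_i=s_i^2$, and let $B$ be as in Lemma \ref{lem:QR}. With $t=t(\tau)$ and $t_0=\tau/(N-\tau)$, define
\[
\Psi(\tau)=\Big[\sum_i\log(1+t\lambda_i)-\tau\log t\Big]-\big[N\log(1+t_0)-\tau\log t_0\big].
\]
Each bracket is the minimum of its expression over $t>0$, respectively $t_0>0$. Since $d\tau/d\log t=V$, we have $\Psi'=\log R^2$ and $\Psi''=-\Delta$. We rescale $A$ so that $R(\tau_N)=1$, and write $\xi^{(j)}=2\gamma(\tau_N-j)$.

\begin{lem}\label{lem:E}
Under the assumptions of Theorem \ref{thm:all}, we have $v\ge0$. Moreover, there are constants $C_N$ such that $\log E_j(B)=C_N-\frac12\log h(\xi^{(j)})+o(1)$, uniformly for $\xi^{(j)}$ in compact subsets of $I$.
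\end{lem}
\begin{proof}
For every $t>0$,
\begin{equation}\label{bern}
e_j=t^{-j}\prod_i(1+t\lambda_i)\cdot\PP(\Sigma=j),
\end{equation}
where $\Sigma$ is a sum of independent Bernoulli variables with means $t\lambda_i/(1+t\lambda_i)$. We use the local limit theorem for such sums (see \cite{Pi}): if $\operatorname{Var}\Sigma\to\infty$ and $j-\E\Sigma=O(1)$, then $\PP(\Sigma=j)\sim(2\pi\operatorname{Var}\Sigma)^{-1/2}$. We also apply \eqref{bern} to $\binom Nj$, with all $\lambda_i=1$ and $t=j/(N-j)$. Quantities written without an argument are evaluated at $\tau=\tau_N$.

\emph{Case $I\neq\R$.} Here $V_0\asymp1/\gamma$. Thus $\sum d_i^2=\Delta VV_0=O(1)$ and $\sum\alpha_{i,N}^2\to\sigma^2/4$, which gives $v\ge0$. Take $t=j/(N-j)$ in \eqref{bern}. Since $R=1$, we have $\lambda_i=(N-\tau)p_i/(\tau(1-p_i))$, and substitution gives
\[
\frac{1+t\lambda_i}{1+t}=\frac{1-\tau/N}{1-p_i}\big(1-\alpha_{i,N}\xi^{(j)}\big),\qquad
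\frac{t\lambda_i}{1+t\lambda_i}=\frac jN+\frac{V_0(j)}{V_0}\,\frac{d_i}{1-\alpha_{i,N}\xi^{(j)}} .
\]
The numbers $1-\alpha_{i,N}\xi^{(j)}$ are bounded below, because $-1/(N-\tau)\le2\gamma\alpha_{i,N}\le1/\tau$. Also $V_0(j)\asymp V_0$ and $\sum d_i=0$. Hence $\Sigma$ has mean $j+O(1)$ and variance $V_0(j)+O(1)$. The two local probabilities are therefore asymptotically equal, and
\[
\log E_j=C_N+\sum_i\log(1-\alpha_{i,N}\xi^{(j)})+o(1).
\]
Now use $\sum\alpha_{i,N}=0$, the limit of $\sum\alpha_{i,N}^2$, assumption (iii), and $\log(1-x)+x+x^2/2=O(|x|^3)$. This gives \eqref{hform}.

\emph{Case $I=\R$.} Here $\gamma V_0\to\infty$. Hence $\gamma V\to\infty$ and $\max_i|\alpha_{i,N}|\to0$, so that $v=\sigma^2/8$. Differentiation in $\tau$ gives $p_i'=p_i(1-p_i)/V$. Consequently $|V'|\le1$ and $|V_0'|\le1$, while $Q=\sum d_i^2$ satisfies
\[
|Q'|=\frac2V\Big|\sum_id_i\big[p_i(1-p_i)-V_0/N\big]\Big|\le\frac{2Q}V .
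\]
So $V$, $V_0$, $Q$ and $\Delta=Q/(VV_0)$ change only by factors $1+o(1)$ within distance $O(1/\gamma)$ of $\tau_N$. Taking $t=t(j)$ in \eqref{bern}, we obtain
\[
\log E_j=\Psi(j)-\tfrac12\log\frac{V(j)}{V_0(j)}+o(1)=C_N-\frac{\sigma^2}8(\xi^{(j)})^2+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $J$ be the set of $j$ for which $\xi^{(j)}$ lies in a given compact subinterval of $I$. The sequence $\log E_j$ is concave. Lemma \ref{lem:E}, applied on a slightly larger interval, therefore gives $\ell_j(B)=O(\gamma)$ on $J$ and $\sum_JD_j(B)=O(\gamma)$.

If $I\ne\R$, put $n=N$. If $I=\R$, put $n=\lfloor\tau\rfloor+d$, where $d=\min(\lfloor\gamma^{-3/2}\rfloor,N-\lfloor\tau\rfloor)$. In the latter case $\gamma d\to\infty$ and $\gamma\tau\to\infty$, so Lemma \ref{lem:corner} and the Cauchy--Schwarz inequality give
\[
\sum_{j\in J}\E|\ell_j(B_n)-\ell_j(B)|\le C\Big(\frac1{\sqrt d}+\frac1{\gamma\sqrt{d\tau}}+\frac1{\gamma d}\Big)\to0 .
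\]
In both cases, the expansion of Lemma \ref{lem:E} thus holds in probability for $B_n$, with a random $C_N$. By concavity again, $\sum_JD_j(B_n)\le C\gamma$ with probability tending to $1$.

In dimension $n$ we have $M_j\to\infty$ and $\gamma^2M_j\to0$, uniformly on $J$. Hence
\[
\gamma\sum_{j\in J}\E\min\big(1,M_jD_j(B_n)\big)\to0 .
\]
It follows that each $\xi\in I$ is a limit of points $\xi^{(j)}$, with $j$ deterministic, along which $M_jD_j(B_n)\to0$ in probability. For these $j$, Lemma \ref{lem:second}, applied conditionally on the spectrum of $B_n$, gives $\det B_j/E_j(B_n)\to1$ in probability.

By Lemma \ref{lem:QR}, $4\gamma\sum_{N-j\le l<N-j'}x_l$ has the law of $2\log(\det B_j/\det B_{j'})$. We conclude that \eqref{H} holds with $c=N-\lfloor\tau\rfloor$, and Theorem \ref{thm:iso} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iff} (a)}
Take $\tau=N/2$ and $R=R(N/2)$. Then $2d_i=\tanh\log(s_i/R)$, and these numbers sum to $0$. Since $\tanh x=x+O(|x|^3)$, condition \eqref{cond} is equivalent to
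\begin{equation}\label{cond2}
\max_i|d_i|\to0,\qquad\sum_id_i^2\to\rho^2/8,
\end{equation}
and it implies $\log(R/R_N)=o(1/N)$. Under \eqref{cond2} we have $\Delta\sim16N^{-2}\sum d_i^2\sim\gamma^2$, and there are no $\alpha_i$. Theorem \ref{thm:all} gives the limit $(\nu_0,I_\rho)$.

To prove convergence of the correlation measures, we check the condition in Remark \ref{rem:UI}. Let $R_N=1$ and $\lambda'=\lambda\gamma N$. By Jensen's inequality and Lemma \ref{lem:swap}(a),
\[
\E e^{\lambda T_0}\le\max_l\E e^{\lambda'|x_l|}\le\E e^{\lambda'x_{N-1}}+\E e^{-\lambda'x_0}.
\]
By Lemma \ref{lem:QR}, $r_{N-1}^2$ and $r_0^{-2}$ have the laws of $\sum w_is_i^2$ and $\sum w_is_i^{-2}$. Here $w_i=g_i/\sum_jg_j$, with independent $\mathrm{Gamma}(2)$ variables $g_i$, and $w$ is independent of $\sum_jg_j$. Let $b_i=s_i^{\pm2}-1$ and $\mu=\lambda/4$. Each of the two expectations on the right is at most
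\[
\E e^{2N\mu\sum w_ib_i}\le\E e^{\mu\sum g_ib_i}=\prod_i(1-\mu b_i)^{-2},
\]
where the inequality is again Jensen's. The product is bounded, since $\max|b_i|\to0$ and both $\sum b_i$ and $\sum b_i^2$ are $O(1)$. \qed

\subsection{Proof of Theorem \ref{thm:iff} (b)}
Let $\bar\nu$ denote the average over $\xi\in I_\rho$ of the probability measures $e^{2\xi x}\nu(dx)/h(\xi)$. The intensity of $\X^\C(\nu,I_\rho)$ is $\frac{\gamma N}{2\pi}\bar\nu(dx)\,dy$. Suppose that $\X_N\to\X^\C(\nu,I_\rho)$ for almost every angle. Integrating over the angle and applying Fatou's lemma shows that every vague limit of $\frac1N\E\sum_l\delta_{x_l}$ dominates $\bar\nu$. Comparing total masses, we get
\begin{equation}\label{emp}
\frac1N\E\sum_l\delta_{x_l}\to\bar\nu\qquad\text{weakly.}
\end{equation}

Rescale so that the radii in the hypothesis equal $1$. By \eqref{emp}, $x_j^*=O_P(1)$ for $j=\lfloor N/5\rfloor$ and $j=\lfloor4N/5\rfloor$. Lemma \ref{lem:swap}(c) and its mirror image then give
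\begin{equation}\label{thin}
\frac1{|L|}\sum_{l\in L}|\log r_l|=O_P(1/N)
\end{equation}
for any deterministic nonempty sets $L=L_N\subset[N/4,3N/4]$.

We claim that $N^2\Delta(N/2)$ is bounded. If it is not, then by the continuity of $\Delta$ one of the following holds along a subsequence.
\begin{enumerate}
\item There is $\tau\in[N/3,2N/3]$ with $N^{-2}\ll\Delta(\tau)\ll1$. The proof of Theorem \ref{thm:all} gives \eqref{H} at the scale $\gamma'=\sqrt{\Delta(\tau)}$, with $h=e^{\xi^2/4}$. The averages of $\log r_l$ over the blocks $\xi_l\in[-1,0]$ and $\xi_l\in[0,1]$ then differ by $\gamma'(\frac14+o(1))$ in probability. Since $\gamma'\gg1/N$, this contradicts \eqref{thin}.
\item $\Delta\ge\varepsilon>0$ on $[N/3,2N/3]$. Order the $\lambda_i$ decreasingly and put $P_j=\lambda_1\cdots\lambda_j$. The first bracket in $\Psi(j)$ lies between $\log P_j$ and $\log P_j+N\log2$, the upper bound coming from $t=1/\lambda_j$. The second bracket is $O(N)$. Next, $P_j\det(W'^*W')\le\det B_j\le P_j$, where $W'$ is a $j\times j$ block of a Haar matrix. The gamma representations in Lemma \ref{lem:second} give $\E|\log\det(W'^*W')|=O(N)$. Hence $\log\det B_j=\Psi(j)+O_P(N)$. Since $\Psi''\le-\varepsilon$, the second difference of $\log\det B_j$ near $N/2$ with step $\lfloor N/7\rfloor$ is at most $-\varepsilon N^2/100$ with probability tending to $1$. By \eqref{thin} it is $O_P(1)$, a contradiction.
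\end{enumerate}

The claim shows that every subsequence has a further subsequence to which Theorem \ref{thm:all} applies with $\tau=N/2$. Let $(\nu,I_\rho)$ be the limit. Applying \eqref{emp} at both radii shows that $\bar\nu$ is a translate of $\bar\nu_0$, so $\bar\nu$ has all exponential moments. Averaging over a small symmetric interval of $\xi$ shows that $\bar\nu$ dominates a positive multiple of $\nu$. Thus $h$ is entire, and \eqref{hform} contains no $\alpha_i$.

The measure $\nu$ is therefore Gaussian with variance $v$, and $\bar\nu$ has variance $v+\frac83\rho^2v^2$. This expression is strictly increasing in $v$, so $v=1/8$. Hence \eqref{cond2} holds, and with it \eqref{cond}. \qed

\end{document}
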